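\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label={\upshape(\roman*)}}
\newcommand{\F}{\mathbf F}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Qp}{\mathbf Q_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\gM}{\mathfrak M}
\newcommand{\ru}{\underline r}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\crit}{\mathrm{cr}}
\newcommand{\BT}{\mathrm{BT}}
\newcommand{\St}{\mathrm{St}}
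\newcommand{\cyc}{\chi_{\mathrm{cyc}}}
\newcommand{\cycbar}{\overline\chi_{\mathrm{cyc}}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\quo}{quo}
\DeclareMathOperator{\rem}{rem}
\DeclareMathOperator{\res}{res}

\title[Inclusions between crystalline loci]{Inclusions between crystalline loci in dimension two over an arbitrary $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
Let $p$ be any prime and $K/\Qp$ any finite extension. We give a numerical criterion for inclusion between the reduced crystalline loci of restricted Hodge type in the rank two Emerton--Gee stack of $K$. For the loci attached to phantom Serre weights, we classify the equalities and the simple inclusions. This extends theorems of Kansal, Levin and Savitt, who assume that $p$ is odd and that $K\neq\Qp$ is unramified. Their method compares semisimple points; we show that semisimple points detect inclusions only in their cases and for $K=\Qp$. We also show that, one step outside the restricted range, inclusions between $p$-bounded loci depend on the ramification filtration of $K$.
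\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results and reductions}
Let $K/\Qp$ be a finite extension with residue field $k$, ramification index $e$ and inertial degree $f$, and put $q=p^f$. To each Hodge type $\ru$ of rank two, Emerton and Gee attach a reduced closed substack $\cZ(\ru)$ of their moduli stack of $(\varphi,\Gamma)$-modules \cite[Thm.~4.8.12]{EG}. Its $\Fpbar$-points, which determine it, are the representations $G_K\to\GL_2(\Fpbar)$ with a crystalline lift of type $\ru$.

Building on \cite{BBH}, Kansal, Levin and Savitt \cite{KLS} classified the inclusions among the $p$-bounded loci when $p>2$, $e=1$ and $f>1$. Their later work \cite{KLS2} on intersections of these loci keeps these hypotheses. We remove all three of them.

Index the embeddings $\kappa_i:k\hookrightarrow\Fpbar$ by $\Z/f\Z$ so that $\kappa_{i+1}^p=\kappa_i$, and let $S_i$ be the set of embeddings $K\hookrightarrow\overline{\mathbf Q}_p$ above $\kappa_i$.

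\begin{defn}
Let $\ru=(r_{\kappa,1}\ge r_{\kappa,2})_\kappa$ be a Hodge type, with \emph{gaps} $u_\kappa=r_{\kappa,1}-r_{\kappa,2}$. Put
\[
m_i=\#\{\kappa\in S_i:u_\kappa>0\},\qquad h_i=\sum_{\kappa\in S_i}u_\kappa,\qquad s_i=h_i-m_i,
\]
and $t(\ru)=\sum_ip^{-i}\sum_{\kappa\in S_i}r_{\kappa,2}\in\Z/(q-1)\Z$. We say that $\ru$ is
\begin{itemize}
\item \emph{$p$-bounded} if $u_\kappa\le p$ for all $\kappa$;
\item \emph{restricted} if $s_i\le p-1$ for all $i$;
\item \emph{of Serre type} if it is restricted and each $S_i$ carries at most one gap $>1$;
\item \emph{maximal} if it is restricted and $h_i=e+p-1$ for all $i$.
\end{itemize}
Let $Z$ be the set of stacks $\cZ(\ru)$ with $\ru$ of Serre type, ordered by inclusion. A strict inclusion in $Z$ is \emph{simple} if no element of $Z$ lies strictly between its terms.
\end{defn}

The first three conditions coincide when $e=1$. In general, the regular Hodge types of Serre type are those used to define Serre weights in \cite{GLS15}. The stack $\cZ(\ru)$ has dimension $\sum_i m_i$ by \cite[Thm.~4.8.14]{EG}. We parametrize $Z$ by a ramified version of the phantom Serre weights of \cite{KLS}.

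\begin{defn}
A \emph{weight} is a tuple $\sigma=(u_i,n_i;t)$ of integers $0\le u_i\le p$ and $n_i\ge0$, for $i\in\Z/f\Z$, together with $t\in\Z/(q-1)\Z$. Put
\[ m_i=n_i+\min(u_i,1),\qquad h_i=u_i+n_i,\qquad \dim\sigma=\sum_im_i. \]
The weight is \emph{admissible} if $m_i\le e$ for all $i$. In that case we put $\cZ(\sigma)=\cZ(\ru)$, where $t(\ru)=t$ and the nonzero gaps on $S_i$ are the nonzero terms of $u_i,1,\dots,1$, with $n_i$ ones. (By Proposition~\ref{prop:points}, the choice of $\ru$ does not matter.)

We write $\ur_t$, $\crit_t$, $\BT_t$, $\St_t$ for the weights in which every $(u_i,n_i)$ equals $(0,0)$, $(p-1,0)$, $(1,e-1)$, $(p,e-1)$ respectively. The weights $\St_t$ are called \emph{Steinberg}.
\end{defn}

\begin{defn}
For $j\in\Z/f\Z$ we define three operations on weights. Each adds $1$ to $n_j$, and in addition acts by
\[
\begin{array}{llll}
\alpha_j:& u_j\mapsto u_j-1,& t\mapsto t & (\text{if }u_j>0),\\
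\beta_j:& u_j\mapsto u_j+1,& t\mapsto t-p^{-j}& (\text{if }u_j<p),\\
\nu_j:& u_{j+1}\mapsto p-u_{j+1},& t\mapsto t+(u_{j+1}-p)p^{-j-1}.
\end{array}
\]
We call $\alpha_j$ \emph{invertible} when $u_j=1$, and $\nu_j$ \emph{invertible} when $u_{j+1}=p$. The symbols $\alpha_j^{-1},\nu_j^{-1}$ denote the inverses of the invertible operations, and $\sim$ is the equivalence relation that these generate. When $f\ge2$ and $u_{j+1}=0$ we also put $\mu_j=\nu_j^{-1}\alpha_j$ and $\theta_j=\nu_j^{-1}\beta_j$.
\end{defn}

Invertible operations preserve dimension, and the other $\alpha_j,\beta_j,\nu_j$ raise it by $1$ or $2$. Call a weight \emph{reduced} if $u_i<p$ for all $i$, and $n_i=0$ whenever $u_i=0$. Applying every available invertible $\nu_j$, and then every available $\alpha_j^{-1}$, turns $\sigma$ into a reduced weight. The result is unchanged if we first apply an invertible operation, so it is the unique reduced weight equivalent to $\sigma$. We call it the \emph{reduced form} of $\sigma$. Note that $\St_t\sim\BT_t$.

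\begin{thm}\label{thm:equal}
Let $\sigma,\sigma'$ be admissible non-Steinberg weights. Then $\cZ(\sigma)=\cZ(\sigma')$ if and only if $\sigma\sim\sigma'$, and in that case the equivalence can be realized through admissible non-Steinberg weights. The loci $\cZ(\St_t)$ are distinct from these loci and from one another.
\end{thm}

\begin{thm}\label{thm:simple}
Every simple inclusion in $Z$ has one of the following forms:
\begin{enumerate}
\item $\cZ(\tau)\subseteq\cZ(f_j\tau)$, where $f_j\in\{\alpha_j,\beta_j,\nu_j,\mu_j,\theta_j\}$ and both $\tau$ and $f_j\tau$ are admissible and non-Steinberg;
\item $\cZ(\ur_t)\subseteq\cZ(\crit_t)$;
\item $\cZ(\BT_t)\subseteq\cZ(\St_t)$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:which}
All the inclusions in Theorem~\ref{thm:simple} hold, and those in {\upshape(ii)} and {\upshape(iii)} are simple. An inclusion in {\upshape(i)} is an equality if it has codimension $0$, and is simple if it has codimension $1$. Otherwise it has codimension $2$, and it is simple if and only if $f\ge2$ and the reduced form of $\tau$ satisfies
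\[ m_j=m_{j+1}=n_{j-1}=0,\qquad u_{j-1}\ne1 .\]
\end{thm}

When $e=1$, a non-invertible $\alpha_j$ or $\beta_j$ never has admissible image, and $\mu_j,\theta_j,\nu_j$ are the operations of \cite{BBH,KLS}. So these statements contain \cite[Thms.~1.9, 1.10, 1.12]{KLS}.

We can also decide any given inclusion directly, for all restricted types. For $x\in\Z$ let $\|x\|=\max(x,-1-x)$, the distance from $x$ to $\{-1,0\}$.

\begin{defn}
Let $\sigma=(u_i,n_i;t)$ be reduced. Put
\[ F_i(y)=\begin{cases}n_i+|y+u_i|&\text{if }m_i>0,\\ y&\text{if }m_i=0.\end{cases}\]
A \emph{witness} for $\sigma$ and a weight $\sigma'=(u'_i,n'_i;t')$ is a family of integers $(x_i,y_i)_{i\in\Z/f\Z}$ such that
\begin{enumerate}[label=(W\arabic*)]
\item $|y_i-px_{i-1}|=u'_i$ for all $i$;
\item $\|F_i(y_i)\|\le n'_i+\|x_i\|$ for all $i$;
\item the numbers $c_i=\frac12(px_{i-1}-x_i+h_i-h'_i)$ are integers, and $t'=t+\sum_ip^{-i}c_i$.
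\end{enumerate}
For any $\sigma$, write $\sigma\preceq\sigma'$ if the reduced form of $\sigma$ and $\sigma'$ have a witness.
\end{defn}

This is a finite check: (W1) and (W2) give $p\|x_{i-1}\|-p\le n'_i+\|x_i\|$, so that $(p-1)\max\|x_i\|\le p+\max n'_i$.

For restricted $\ru$, let $W(\ru)$ be the set of admissible weights
\[
\Bigl(s_i+1-2d_i,\ m_i-1;\ t(\ru)+\sum_ip^{-i}d_i\Bigr),\qquad
0\le d_i\le\min\Bigl(\frac{s_i}2,\ s_i+1-\max_{\kappa\in S_i}u_\kappa\Bigr),
\]
with $d_i\in\Z$, where the $i$-th pair is read as $(0,0)$ if $m_i=0$. For $\ru$ of Serre type this set has one element.

\begin{thm}\label{thm:criterion}
Let $\ru,\ru'$ be restricted. Then $\cZ(\ru)\subseteq\cZ(\ru')$ if and only if both of the following hold:
\begin{enumerate}
\item for each $\sigma\in W(\ru)$ there is $\sigma'\in W(\ru')$ with $\sigma\preceq\sigma'$;
\item if $\ru$ is maximal, then $\ru'$ is maximal and $t(\ru')=t(\ru)$.
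\end{enumerate}
\end{thm}

This determines the ordered set of all restricted loci, although we list the simple inclusions only for its subset $Z$.

The proofs in \cite{KLS} compare sets of semisimple points. The next theorem shows how far that method reaches.

\begin{thm}\label{thm:ss}
Inclusions between the non-Steinberg members of $Z$ are detected by their semisimple points if and only if either $K=\Qp$, or $p$ is odd and $K/\Qp$ is unramified.
\end{thm}

One might hope that the classification extends to all $p$-bounded types over a ramified field. It does not. In the next theorem $\ru'$ arises from $\ru$ by the weight shift of a partial Hasse invariant, and it only just fails to be restricted, having $s_1=p$. Let $w$ be the valuation of $\overline{\mathbf Q}_p$ with $w(p)=e$, and let $\pi$ be a uniformizer of $K$.

\begin{thm}\label{thm:beyond}
Let $f\ge2$ and $1\le m<e$, and let $\kappa\neq\kappa'$ lie in $S_1$. Let $\ru$ have Hodge--Tate weights $(1,0)$ at $m+1$ elements of $S_0$, $(2,0)$ at $\kappa$, and $(0,0)$ elsewhere. Let $\ru'$ be obtained by changing one $(1,0)$ to $(0,0)$, and changing the weights at $\kappa'$ to $(p,0)$. Then
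\[ \cZ(\ru)\subseteq\cZ(\ru')\quad\Longleftrightarrow\quad w(\kappa(\pi)-\kappa'(\pi))<e-m .\]
\end{thm}

Taking $m=e-1$, the inclusion fails for every ramified $K$ with $f\ge2$. If $K/\Qp$ is Galois and $\kappa'=\kappa\circ g$, it holds exactly when $g$ lies outside the lower ramification group of index $e-m-1$. Thus the multisets of Hodge--Tate weights above each $\kappa_i$ do not determine the order on $p$-bounded loci.

We now reduce Theorems~\ref{thm:equal}--\ref{thm:criterion} to statements about \'etale $\varphi$-modules. Put $K_\infty=K(\pi^{1/p^\infty})$ and $G_\infty=G_{K_\infty}$. Two-dimensional representations of $G_\infty$ over a large finite field $\F$ correspond to \emph{$\varphi$-modules}: tuples $(A_i)_{i\in\Z/f\Z}$ in $\GL_2(\F((v)))$, up to the change of bases $A_i\mapsto G_i^{-1}A_i\varphi(G_{i-1})$. Here $\varphi$ fixes coefficients and sends $v$ to $v^p$. We enlarge $\F$ freely.

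\begin{defn}
For a weight $\sigma$, let $\cM(\sigma)$ be the set of $\varphi$-modules that admit matrices
\begin{equation}\label{eq:shape}
A_i=v^{t_i}B_i\diag(1,v^{u_i}),\qquad B_i\in M_2(\F[[v]]),\quad\val\det B_i=n_i ,
\end{equation}
where the $t_i$ are integers with $\sum_ip^{-i}t_i=t$. (Rescaling the bases shows that their choice is irrelevant.) For reduced $\sigma$, the \emph{test module} $M(\sigma)\in\cM(\sigma)$ has
\[ A_i=v^{t_i}\mat{1}{v^{u_i}}{0}{v^{h_i}}\ \text{ if }m_i>0,\qquad A_i=v^{t_i}\ \text{ if }m_i=0 .\]
For general $\sigma$, let $M(\sigma)$ be the test module of the reduced form. A weight is \emph{realizable} if it is equivalent to an admissible one.
\end{defn}

\begin{thm}\label{thm:phi}
For realizable weights $\sigma,\sigma'$ the following are equivalent:
\begin{enumerate}
\item $\cM(\sigma)\subseteq\cM(\sigma')$;
\item $M(\sigma)\in\cM(\sigma')$;
\item $\sigma\preceq\sigma'$;
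\item there is a chain of realizable weights from $\sigma$ to $\sigma'$ in which each step is an equivalence, one of $\alpha_j,\beta_j,\nu_j$, or $\ur_t\mapsto\crit_t$.
\end{enumerate}
\end{thm}

In Section~\ref{sec:straight} we define a class of \emph{good} representations of $G_K$ and prove the following. Put $\cM(\ru)=\bigcup_{\sigma\in W(\ru)}\cM(\sigma)$.

\begin{prop}\label{prop:points}
Let $\ru$ be restricted.
\begin{enumerate}
\item A good representation is determined by its $\varphi$-module, and is semisimple if and only if that module is.
\item If $\ru$ is not maximal, then the points of $\cZ(\ru)$ are good, and their $\varphi$-modules are exactly the members of $\cM(\ru)$.
\item If $\ru$ is maximal, then the points of $\cZ(\ru)$ have $\varphi$-module in $\cM(\ru)$, and every good representation with $\varphi$-module in $\cM(\ru)$ is such a point. The points that are not good form a nonempty set that depends only on $t(\ru)$, and different values of $t(\ru)$ give disjoint sets.
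\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}, assuming these two results]
Every weight in $W(\ru)$ is equivalent to an admissible non-Steinberg weight, so every member of $\cM(\ru)$ comes from a good representation. By the proposition, $\cZ(\ru)\subseteq\cZ(\ru')$ is therefore equivalent to condition (ii) together with $\cM(\ru)\subseteq\cM(\ru')$. Theorem~\ref{thm:phi}, applied to the test modules $M(\sigma)$ for $\sigma\in W(\ru)$, shows that the latter inclusion is equivalent to condition (i).
\end{proof}

Several of our tools have close precedents. Witnesses play the role of the carries of \cite{KLS}. The use of the Bruhat--Tits tree to study $\varphi$-modules is due to Pappas--Rapoport \cite{PR} and Hellmann \cite{Hel}. Section~\ref{sec:straight} is preparatory, and adapts known results to irregular types: the shape \eqref{eq:shape} goes back to \cite{GLS14,GLS15}, the degeneration used in Proposition~\ref{prop:model} is Bartlett's \cite{Bar24}, and for regular non-maximal types Lemma~\ref{lem:stable} and Proposition~\ref{prop:straighten} are versions of results of Pham and Yin \cite[Props.~1.5, 1.6]{PY}. The main new idea is to replace the semisimple points of $\cZ(\sigma)$ by the single module $M(\sigma)$, whose Frobenius acts on a retraction of the tree through the functions $F_i$.

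\subsection{Statement of AI use}
This paper was produced by a large language model. The proofs have not been formalized.

\subsection{Notation}
Let $L/\Qp$ be a finite extension, enlarged as needed, with integers $\cO$, uniformizer $\varpi$ and residue field $\F$. A bar denotes reduction modulo $\varpi$. The cyclotomic character $\cyc$ has Hodge--Tate weights $-1$, and all functors are covariant. Put $\pi_\kappa=\kappa(\pi)$. If $p=2$ we choose $\pi$ with $K_\infty\cap K(\mu_{2^\infty})=K$ \cite[Lem.~2.1]{Wang}.

As usual $A_{\inf}=W(\cO_{C^\flat})$, $v=[\pi^\flat]$, and $\varepsilon\in\cO_{C^\flat}$ is a compatible system of primitive $p$-power roots of unity. Put $\eta=[\varepsilon]-1$. We normalize $\val$ on $C^\flat$ by $\val(v)=1$, so that $\val(\varepsilon-1)=ep/(p-1)$. The valuation of a matrix or a tuple is the least valuation of its entries. A prime on a series or a matrix means $d/dv$.

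\section{Straightening}\label{sec:straight}

In this section we prove Proposition~\ref{prop:points}. After twisting by a crystalline character we assume that $r_{\kappa,2}=0$ for all $\kappa$.

\subsection{The monodromy equation}
Let $\ru$ be any such Hodge type. Put
\[ Q_i=\prod(v-\pi_\kappa),\qquad P_i=\prod(v-\pi_\kappa)^{u_\kappa-1},\]
with products over the $\kappa\in S_i$ such that $u_\kappa>0$. These have degrees $m_i$ and $s_i$. A tuple $A=(A_i)$ in $M_2(\cO[[v]])$ \emph{has type $\ru$} if $\det A_i$ is a unit times $P_iQ_i$, and $A_i(\pi_\kappa)\ne0$ for $\kappa\in S_i$. Then $\widetilde A_i=P_iQ_iA_i^{-1}$ is integral. The tuple $A$ defines a Breuil--Kisin module $\gM$ and an $\cO$-representation $T(A)$ of $G_\infty$, whose reduction has $\varphi$-module $\bar A$. We use two known results.

\begin{enumerate}[label=(K\arabic*)]
\item (Kisin \cite[1.2.15, 1.3.8, 1.3.13, 2.1.5, 2.1.12, 2.1.15]{Kis}.) The functor $\gM\mapsto T(A)$ is fully faithful. Every $G_K$-stable lattice in a crystalline representation of type $\ru$ is some $T(A)$ with $A$ of type $\ru$. For $A$ of type $\ru$, the representation $T(A)[1/p]$ extends to a crystalline one, then of type $\ru$, if and only if the equations
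\[ N_iA_i+A'_i=pv^{p-1}A_i\varphi(N_{i-1}) \]
have a meromorphic solution on the open unit disc in which the poles of $N_i$ are simple and lie among the roots of $v^{p^n}-\pi_\kappa$, for $n\ge0$ and $\kappa\in S_{i-n}$. We then call $A$ \emph{crystalline}.
\item (\cite{GLS14}, \cite[Thm.~2.1.12]{Bar20}.) If $T(A)$ is a $G_K$-stable lattice in a crystalline representation, then the action on $\gM\otimes W(C^\flat)=T(A)\otimes W(C^\flat)$ satisfies $(g-1)\gM\subseteq v\varphi^{-1}(\eta)\,\gM\otimes A_{\inf}$ for all $g\in G_K$.
\end{enumerate}

Put $\delta=2/3$, so that $1/p<\delta<1$. Let $\cR$ be the Banach algebra of power series over $L$ that converge on the disc $w(v)\ge\delta$, with the discrete Gauss valuation $w(\sum a_nv^n)=\min_n(w(a_n)+n\delta)$. Let $\cB=\{X\in M_2(\cR):w(X)\ge0\}$. Weierstrass division writes $X=P_i\quo(X)+\rem(X)$ with
\[ \deg\rem(X)<s_i,\qquad w(\rem X)\ge w(X),\qquad w(\quo X)\ge w(X)-s_i\delta, \]
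and it preserves $\cO[[v]]$.

For $X\in M_2(\cR)$ put $C_i(X)=pv^{p-1}\varphi(X/Q_{i-1})$. Since $p\delta>1$, for $X\neq0$ we have
\begin{equation}\label{eq:C}
C_i(X)=\frac{p}{Q_{i-1}(0)}v^{p-1}\bigl(X(0)+X_1\bigr)\quad\text{with }w(X_1)>w(X),
\end{equation}
and $w(p/Q_{i-1}(0))=e-m_{i-1}$. The tuple $A$ is crystalline if and only if there are $H_i\in M_2(\cR)$ with
\begin{equation}\label{eq:mono}
P_iH_i=\bigl(A_iC_i(H_{i-1})-A'_i\bigr)\widetilde A_i .
\end{equation}
Indeed, given $N_i$, the equation in (K1) shows that its poles on our disc are roots of $Q_i$, and we take $H_i=Q_iN_i$. Conversely, the same equation continues $N_i=H_i/Q_i$ to the discs $w(v)\ge\delta/p^n$ in turn, with poles as required.

\subsection{Good representations}
Suppose that $h_i\le e+p-1$ for all $i$. Call $A$, or $\bar A$, \emph{exceptional} if $h_i=e+p-1$ for all $i$ and $\bar A_{f-1}(0)\cdots\bar A_0(0)$ is not nilpotent.

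\begin{lemma}\label{lem:stable}
If $A$ is crystalline and not exceptional, then $T(A)$ is $G_K$-stable.
\end{lemma}

\begin{proof}
By full faithfulness, $\gM$ is commensurable with the module of a stable lattice. By (K2), the matrices of $g\in G_K$ are therefore $1+v\varphi^{-1}(\eta)D_i$, with $D=(D_i)$ defined over $(A_{\inf}\otimes\cO)[1/p]$. It suffices to show that $D$ is integral. As $g$ commutes with $\varphi$, and $v\eta$ divides $g(A_i)-A_i$, the matrices
\[ D_i\,g(A_i)-v^{p-1}\frac{\eta}{\varphi^{-1}(\eta)}A_i\varphi(D_{i-1}) \]
are integral. If $D$ is not integral, multiply it by the least power of $\varpi$ that makes it so, and reduce. This gives a nonzero $\bar D$ over $\cO_{C^\flat}\otimes\F$ with
\[ \bar D_i=\bar A_i\varphi(\bar D_{i-1})U_i,\qquad\val U_i\ge e+p-1-h_i\ge0 .\]
Since $A$ is not exceptional, $2f$ iterations give $\val\bar D>0$. But also $\val\bar D\ge p\val\bar D$, a contradiction.
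\end{proof}

A representation is \emph{good} if it is a twist of $T(A)/\varpi$ for some $A$ as in Lemma~\ref{lem:stable}. The next lemma implies Proposition~\ref{prop:points}(i).

\begin{lemma}\label{lem:good}
Two good actions of $G_K$ on $\F^2$ that agree on $G_\infty$ are equal. In a good representation, every $G_\infty$-stable line is $G_K$-stable.
\end{lemma}

\begin{proof}
Let $\cP\subset G_K$ be wild inertia. Then $G_K=\cP G_\infty$, and $\cP_\infty=\cP\cap G_\infty$ is the wild inertia group of $k((v))$.

We first show that $\val(gz-z)\ne0$ whenever $g\in\cP$ and $z$ is tamely ramified over $k((v))$. Such a $z$ is a Laurent series over $\Fpbar$ in some $v^{1/N}$ with $p\nmid N$, and $g(v^c)=\varepsilon^{ac}v^c$ for some $a\in\Z_p$. If $ac\ne0$ then
\[ \val\bigl((g-1)v^c\bigr)=c+p^{\operatorname{ord}_p(ac)+1}e/(p-1). \]
This number has the same $p$-adic order as $c$. So it is nonzero and determines $c$, which proves the claim.

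Now take a reducible good representation, ignoring the twist. Choose a basis $\epsilon_1,\epsilon_2$ with $\F\epsilon_1$ stable, and write $g\epsilon_2=\epsilon_2+c(g)\epsilon_1$ for $g\in\cP$. The module $\gM/\varpi$ has a basis $\lambda_1\epsilon_1$, $\lambda_2(\epsilon_2+z\epsilon_1)$ with $\lambda_1,\lambda_2,z\in\F\otimes k((v))^{\mathrm{sep}}$. In this basis $\bar A_i$ is triangular, with diagonal valuations $a_i,b_i\ge0$ of sum $h_i$. In any factor of $\F\otimes C^\flat$ lying over the index $i$,
\[ \val(\lambda_2/\lambda_1)=\sum_{n\ge1}(b_{i+n}-a_{i+n})p^{-n}<\frac{e+p-1}{p-1}=\val\bigl(v\varphi^{-1}(\varepsilon-1)\bigr). \]
The inequality is strict because $A$ is not exceptional. The upper right entry of the matrix of $g\in\cP$ is $g(\lambda_2)\lambda_1^{-1}(c(g)+gz-z)$. So (K2) gives
\begin{equation}\label{eq:cocycle}
\val\bigl(c(g)+gz-z\bigr)>0\quad(g\in\cP),\qquad c(g)+gz-z=0\quad(g\in\cP_\infty).
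\end{equation}

If $\cP_\infty$ acts trivially then $z$ is tame, so $c=0$ by the claim and $\cP$ acts trivially. The group $\cP$ also acts trivially on any irreducible representation. This proves the lemma when $\cP_\infty$ acts trivially.

Otherwise the line fixed by $\cP_\infty$ is the only $G_\infty$-stable line. For either action it is the line fixed by $\cP$, so it is $G_K$-stable. We may thus use the same $\epsilon_1,\epsilon_2$ for the second action, obtaining $c^*$ and $z^*$. By \eqref{eq:cocycle}, $z-z^*$ is tame, and then the claim gives $c=c^*$.
\end{proof}

\subsection{Straight tuples}
Call a tuple $A$ of type $\ru$ \emph{straight} if $P_i$ divides $A'_i\widetilde A_i$ for each $i$. This is a separate condition on each matrix. If $A_i=A_i^\circ Y$ with $Y\in\GL_2(\cO[[v]])$, then
\begin{equation}\label{eq:gauge}
(A_iC-A'_i)\widetilde A_i=A^\circ_i(YC-Y')Y^{-1}\widetilde A^\circ_i-(A^\circ_i)'\widetilde A^\circ_i .
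\end{equation}

\begin{prop}\label{prop:straighten}
Let $\ru$ be restricted. A non-exceptional tuple over $\F[[v]]$ lifts to a crystalline tuple of type $\ru$ if and only if it lifts to a straight one.
\end{prop}

\begin{proof}
Let $A$ be a lift of type $\ru$. Put $\Psi_i(X)=\gamma_iA_i(0)X(0)\widetilde A_i(0)$, where $\gamma_i=p/Q_{i-1}(0)$ if $s_i=p-1$ and $\gamma_i=0$ otherwise. The $\gamma_i$ lie in $\cO$, and they are all units only if $\ru$ is maximal. As $A$ is not exceptional, a composite of $2f$ consecutive $\Psi_i$ strictly increases $w$. Suppose that maps $\Theta_i$, of $\cB$ or of $M_2(\cR)$ to itself, satisfy
\begin{equation}\label{eq:contract}
w\bigl(\Theta_iX-\Theta_iX^*-\Psi_i(X-X^*)\bigr)>w(X-X^*)\qquad(X\ne X^*).
\end{equation}
Since $w$ is discrete, a composite of $2f$ consecutive $\Theta_i$ is then a contraction. So the equations $H_i=\Theta_i(H_{i-1})$ have a unique solution.

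Next let $w(C)\ge(p-1)\delta$, and consider the equation $Y=1+\int_0^v\rem(YC)$. Remainders have degree at most $p-2$, so integrating them raises $w$ by $\delta$. Hence there is a unique solution $Y=Y(C)$, and
\[ w(Y-1)\ge p\delta,\qquad w\bigl(Y(C)-Y(C^*)\bigr)\ge w(C-C^*)+\delta .\]
As $\deg Y<p$, the matrix $Y$ is integral and $Y\equiv1\pmod\varpi$. Moreover $YC-Y'=P_i\quo(YC)$.

Suppose $A$ is crystalline. By \eqref{eq:C}, the maps $\Theta_i(X)=\quo\bigl((A_iC_i(X)-A'_i)\widetilde A_i\bigr)$ satisfy \eqref{eq:contract} on $M_2(\cR)$ and preserve $\cB$. So the solution $H$ of \eqref{eq:mono} lies in $\cB$, and $Y_i=Y(C_i(H_{i-1}))$ is defined. By \eqref{eq:gauge}, the tuple $(A_iY_i^{-1})$ is straight.

Conversely, let $A^\circ$ be a straight lift, and use it to define $\Psi_i$. For $X\in\cB$ put $C=C_i(X)$, $Y=Y(C)$ and
\[ \Theta_i(X)=A_i^\circ\quo(YC)Y^{-1}\widetilde A_i^\circ-(A_i^\circ)'\widetilde A_i^\circ/P_i .\]
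By \eqref{eq:C} and the estimates on $Y$, these maps preserve $\cB$ and satisfy \eqref{eq:contract}. Let $H$ be the resulting solution. By \eqref{eq:gauge}, the matrices $A_i=A_i^\circ Y(C_i(H_{i-1}))$ satisfy \eqref{eq:mono}.
\end{proof}

We now find the reductions of straight matrices. Fix $i$ with $m_i>0$ and drop it from the notation.

Over any field $E$, a matrix $A\in M_2(E[[z]])$ with elementary divisors $z^b,z^c$, $b\le c$, can be written as
\begin{equation}\label{eq:normal}
A=X\diag(z^b,z^c)\mat1g01\gamma,\qquad X\in\GL_2(E[[z]]),\ \gamma\in\GL_2(E),\ g(0)=0 .
\end{equation}
For $n\ge1$, the matrix $z^nA'A^{-1}$ is then integral if and only if $z^{n+b-c}g'$ is. Apply this with $E=L$, $z=v-\pi_\kappa$ and $n=1$. We find that a matrix of the given type is straight if and only if, for each $\kappa$ with $u_\kappa>0$, it kills some constant line $\ell_\kappa\subset L^2$ modulo $(v-\pi_\kappa)^{u_\kappa}$. So the straight matrices are those whose rows form a basis of one of the modules
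\[ \Lambda(\ell)=\{x\in\cO[[v]]^2: x\ell_\kappa\equiv0\bmod(v-\pi_\kappa)^{u_\kappa}\text{ for all }\kappa\},\qquad\ell\in\mathbf P^1(L)^m .\]
Each $\Lambda(\ell)$ is free, because the quotient by it is $\cO$-free of rank $h$. These quotients define an injective map from $(\mathbf P^1_L)^m$ to the Grassmannian of $(\cO[v]/PQ)^2$. Let $\cG$ be the special fiber of the closure of its image. It is projective of pure dimension $m$. By flatness, $\bar A$ lifts to a straight matrix if and only if its row span lies in $\cG$. So far $\ru$ need not be restricted.

\begin{prop}\label{prop:model}
Suppose $s\le p-1$, and let $u_{\max}$ be the largest gap on $S_i$. Then $\bar A$ lifts to a straight matrix if and only if
\[ \bar A=v^dB\diag(1,v^{s+1-2d})\gamma \]
with $B$ integral, $\val\det B=m-1$, $\gamma\in\GL_2(\F)$ and $0\le d\le\min(s/2,\,s+1-u_{\max})$.
\end{prop}

\begin{proof}
For $d$ in this range let $\cG_d$ be the set of row spans of such matrices. Among matrices with $\val\det\bar A=h$, they are characterized by the conditions that $v^d$ divides $\bar A$ and that $\bar A$ kills a constant line modulo $v^{s+1-d}$. The sublattices of colength $m-1$ in a rank two lattice form an irreducible projective variety of dimension $m-1$. Letting the line vary, we see that $\cG_d$ is closed and irreducible of dimension at most $m$.

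Let $\bar A$ be the reduction of a straight matrix, and write it as in \eqref{eq:normal} with $z=v$. Let $n$ be maximal such that $\bar A$ kills a constant line modulo $v^n$. Then $n\ge u_{\max}$ and $n\ge b+\min(\val g,c-b)$. Since $v^m\bar A'\bar A^{-1}$ is integral, $\val g'\ge c-b-m=s-2b$. As $s<p$, this gives $\val g\ge s+1-2b$, and hence $n\ge s+1-b$.

Put $d=\max(0,s+1-n)$. Then $d\le b$ and $d\le s+1-u_{\max}$. If $2d>s$, then $n\le d\le b$. This forces $c=b=n=d$, so $h=s+1$, $m=1$ and $u_{\max}=s+1$. But then $d=0$, a contradiction. So $d$ is in the range, and $\cG\subseteq\bigcup_d\cG_d$. For dimension reasons $\cG$ is a union of some of the $\cG_d$.

It remains to find, for each $d$, a point of $\cG$ that lies in no other $\cG_{d^*}$. Put $N=s+1-d$, and consider the Grassmannian of planes in the space of polynomials of degree at most $N$. Require the plane to contain a nonzero polynomial of degree at most $d$, and for each $\kappa$ with $u_\kappa>0$ a nonzero polynomial vanishing to order at least $u_\kappa$ at $\pi_\kappa$. These are special Schubert conditions, of codimensions $s-2d$ and $u_\kappa-1$. Each codimension is at most $N-1$, and their sum is $2(N-1)$, the dimension of the Grassmannian. By Pieri's rule such a plane exists.

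Choose an integral basis $x_1,x_2$ of this plane, with independent reductions and $\deg x_1\le d$. Then $(x_1,x_2)$ lies in some $\Lambda(\ell)$. Suppose the reduction of $\Lambda(\ell)$ lies in $\cG_{d^*}$. Then $v^{d^*}$ divides $\bar x_1$, so $d^*\le d$. Also $v^{s+1-d^*}$ divides a nonzero combination of $\bar x_1$ and $\bar x_2$, so $d^*\ge d$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:points}]
The constant matrices $\gamma$ can be absorbed by a change of bases. So by Proposition~\ref{prop:model}, the reductions of straight tuples give exactly the $\varphi$-modules in $\cM(\ru)$. Part (ii) now follows from (K1), Lemma~\ref{lem:stable} and Proposition~\ref{prop:straighten}.

Let $\ru$ be maximal. Let $O$ be the set of extensions $0\to\chi_1\to\bar\rho\to\chi_2\cycbar^{-1}\to0$ with $\chi_1,\chi_2$ unramified, and put $\chi=\chi_1\chi_2^{-1}\cycbar$.

We first show by a standard argument that $O\subseteq\cZ(\ru)$. Since $h_i=e+p-1$, we can lift $\chi$ to a crystalline character $\psi$ with Hodge--Tate weights $-u_\kappa$. These are all negative and $\psi\cyc^{-1}$ is ramified, so every class in $H^1(G_K,\psi)$ is crystalline. If $\chi\ne\cycbar$ then $H^2(G_K,\psi)=0$, and every class in $H^1(G_K,\chi)$ lifts.

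If $\chi=\cycbar$, write $\psi\cyc^{-1}=1+\varpi^n\lambda$ with $\bar\lambda\neq0$. By Tate duality, a class $c$ lifts if and only if $\bar\lambda\cup c=0$. Unramified twists of $\psi$ allow us first to make $\bar\lambda$ ramified, and then to add any unramified class to it. So every $c$ that is not orthogonal to the unramified classes lifts for some $\psi$. Such $c$ are dense, and $\cZ(\ru)$ is closed. Hence $O\subseteq\cZ(\ru)$.

A member of $O$ lies on $\cZ(\BT_0)$ if $\chi\ne\cycbar$, by the same argument. It also does so if $\chi=\cycbar$ and its class comes from $\cO_K^\times\otimes\F$, by Kummer theory. The Kummer class of $\pi$ dies on $G_\infty$. So every member of $O$ has $\varphi$-module in $\cM(\BT_0)$, which equals $\cM(\St_0)\subseteq\cM(\ru)$ by the elementary Lemma~\ref{lem:ops} below. By Lemma~\ref{lem:good}, the extension given by $\pi$ is not good.

A stable lattice $T(A)$ with $A$ exceptional has a crystalline Frobenius slope equal to zero, hence an unramified subrepresentation, so its reduction lies in $O$. A good representation whose $\varphi$-module is given by an exceptional tuple has an unramified $G_\infty$-stable line, so it lies in $O$ by Lemma~\ref{lem:good}. Non-exceptional tuples are treated as in (ii). Therefore $\cZ(\ru)$ is the union of $O$ and the set of good representations with $\varphi$-module in $\cM(\ru)$.

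Finally, the members of $O$ that are not good are nonsplit. After we undo the initial twist, the unique subrepresentation of any one of them determines $t(\ru)$. This proves (iii).
\end{proof}

\section{Witnesses}

\subsection{The operations}
\begin{lemma}\label{lem:ops}
If $f_j\in\{\alpha_j,\beta_j,\nu_j\}$ is defined on $\sigma$, then $\cM(\sigma)\subseteq\cM(f_j\sigma)$, with equality if $f_j$ is invertible. Moreover $\cM(\ur_t)\subseteq\cM(\crit_t)$.
\end{lemma}

\begin{proof}
For $\alpha_j$ and $\beta_j$, use
\[ \diag(1,v^u)=\diag(1,v)\diag(1,v^{u-1})=v^{-1}\diag(v,1)\diag(1,v^{u+1}). \]
For $\nu_j$, change the $j$-th basis by $G=\mat0v10$. We have $G^{-1}=v^{-1}G$ and $\diag(1,v^u)\varphi(G)=v^u\mat0110\diag(1,v^{p-u})$.

If $u_j=0$ and $n_j\ge1$, a constant change of the $(j-1)$-st basis makes the second column of $B_j$ divisible by $v$. This reverses an invertible $\alpha_j$. If $u_{j+1}=0$ and $n_j\ge1$, a constant change of the $j$-th basis makes the second row of $B_j$ divisible by $v$. A further change by $\diag(1,v)$ then reverses an invertible $\nu_j$.

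For $\ur_t$, constant changes of bases make every $B_i(0)$ upper triangular. Changing every basis by $\diag(1,v)$ turns $B_i=\mat ab{vc}d$ into $\mat a{vb}cd\diag(1,v^{p-1})$.
\end{proof}

\subsection{The tree}
Let $\cT$ be the Bruhat--Tits tree of $\F((v))^2$, viewed as a metric space with edges of length $1$. Parametrize the standard apartment by $x\mapsto o_x$ for $x\in\mathbf R$, so that $o_x$ is the class of $\langle\mathbf e_1,v^x\mathbf e_2\rangle$ for $x\in\Z$. Frobenius induces a map $\varphi:\cT\to\cT$ that multiplies distances by $p$, with $\varphi(o_x)=o_{px}$.

Let $\xi:\cT\to\mathbf R$ be the retraction centered at the edge $[o_{-1},o_0]$. That is, $\xi(z)=\pm d(z,o_0)$, with the minus sign if and only if the geodesic from $o_0$ to $z$ starts along that edge. The map $\xi$ does not increase distances, and is an isometry on each edge.

\begin{lemma}\label{lem:fold}
Let $\sigma$ be reduced, and let $A_i$ be the matrices of $M(\sigma)$. Then $\xi(A_i\varphi(z))=F_i(p\xi(z))$ for all $z\in\cT$.
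\end{lemma}

\begin{proof}
This is clear if $m_i=0$. Otherwise, dropping $i$, the vertex $A^{-1}o_x$ is the class of $\langle\mathbf e_1,v^{x-h}(\mathbf e_2-v^u\mathbf e_1)\rangle$. For $x\ge n$ this is $o_{x-h}$. As $x$ decreases past $n$, these vertices leave the standard apartment at $o_{-u}$.

Since $0<u<p$, the vertex $o_{-u}$ is the image under $\varphi$ of an interior point of an edge. So the only edges of the subtree $\varphi(\cT)$ at $o_{-u}$ are those of the standard apartment. The geodesic from $A^{-1}o_{-1}$ to $\varphi(z)$ therefore passes through $A^{-1}o_0$ and $o_{-u}$. Hence
\[ \xi(A\varphi(z))=n+p\,d(o_{-u/p},z)=n+|p\xi(z)+u| .\qedhere\]
\end{proof}

\begin{prop}\label{prop:witness}
If $M(\sigma)\in\cM(\sigma')$, then $\sigma\preceq\sigma'$.
\end{prop}

\begin{proof}
We may take $\sigma$ reduced. Write $G_i^{-1}A_i\varphi(G_{i-1})=v^{t'_i}B_i\diag(1,v^{u'_i})$, and put
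\[ x_i=\xi(G_io_0),\qquad z_i=G_{i-1}o_{-u'_i/p},\qquad y_i=p\xi(z_i). \]
The points $z_i$ and $G_{i-1}o_0$ lie on a common edge, which gives (W1). The point $A_i\varphi(z_i)=G_iB_io_0$ is within distance $n'_i$ of $G_io_0$. So $|F_i(y_i)-x_i|\le n'_i$ by Lemma~\ref{lem:fold}, which gives (W2).

Taking determinants gives (W3) with $\val\det G_i$ in place of $x_i$, and these two integers have the same parity. Condition (W3) depends only on the parities, because adding $2$ to $x_j$ adds $-1$ to $c_j$ and $p$ to $c_{j+1}$.
\end{proof}

\subsection{Minimal witnesses}
Fix a reduced weight $\sigma$. We record four observations.

\begin{enumerate}[label=(O\arabic*)]
\item Every witness satisfies $F_i(y_i)\equiv x_i+n'_i\pmod2$. This follows from (W1), (W3) and $F_i(y)\equiv y+h_i\pmod 2$.
\item Condition (W3) holds for a weight $\tau$ if and only if it holds for $\alpha_j\tau$, and likewise for $\beta_j\tau$. The same is true for $\nu_j\tau$ if we change the parity of $x_j$. Indeed, $\alpha_j$ fixes the $c_i$, and $\beta_j$ adds $-1$ to $c_j$. The operation $\nu_j$, combined with $x_j\mapsto x_j-1$, adds $u_{j+1}(\tau)-p$ to $c_{j+1}$.
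\item We have $\|F_i(y)\|=|y-y^\circ|+\text{constant}$, where $y^\circ=-u_i$ if $m_i>0$ and $y^\circ=-\frac12$ otherwise. In both cases $-p<y^\circ<0$. So reflecting some $y\ge0$ in $0$, or some $y\le-p$ in $-p$, does not increase $\|F_i(y)\|$.
\item Unless $m_i>0$ and $y=-u_i$, one of $\tilde y=y\pm1$ satisfies $\|F_i(\tilde y)\|\le\max(0,\|F_i(y)\|-1)$.
\end{enumerate}

\begin{lemma}\label{lem:reduce}
If $\sigma\preceq\sigma'$, then the same holds with $\sigma'$ replaced by its reduced form.
\end{lemma}

\begin{proof}
To apply an invertible $\nu_j$, replace $x_j$ by $y_{j+1}/p=x_j\pm1$. To apply $\alpha_j^{-1}$, note that $y_j=px_{j-1}$ does not lie in $(-p,0)$, and replace it by the $\tilde y$ of (O4). In both cases we get a witness, by (O2).
\end{proof}

\begin{lemma}\label{lem:minimal}
If $\sigma\preceq\sigma'$, there is a witness with the following properties.
\begin{enumerate}
\item If $x_{i-1}\in\{-1,0\}$, then $-p\le y_i\le0$.
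\item If $m_i>0$, then $x_i\ge-1$.
\item If $n'_i=0$, then $x_i=F_i(y_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a witness with $\sum\|x_i\|$ minimal. By (O3) we can achieve (i) by reflecting some of the $y_i$.

If $x_i>0$, consider replacing $(x_i,y_{i+1})$ by $(-x_i,-y_{i+1})$. If $x_i<-1$, consider replacing it by $(-2-x_i,-2p-y_{i+1})$. This lowers $\|x_i\|$ by one and preserves (W1) and (W3). By (O3) it does not increase $\|F_{i+1}(y_{i+1})\|$. By minimality, (W2) must therefore be an equality whenever $\|x_i\|>0$.

If $m_i>0$ and $x_i<-1$, this equality reads $F_i(y_i)=n'_i-1-x_i$, contradicting (O1). If $n'_i=0$, it shows that $\|x_i\|=\|F_i(y_i)\|$, and (O1) gives (iii).
\end{proof}

\section{Two moves}

The reduced form of an admissible weight may have some $m_i=e+1$. We first describe how this excess can be passed along the indices.

\begin{lemma}\label{lem:realizable}
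\leavevmode
\begin{enumerate}
\item If $\sigma$ is reduced and realizable, there is a unique $a\in\{0,1\}^{\Z/f\Z}$, not identically $1$, with $a_i=\max(0,m_i+a_{i-1}-e)$ for all $i$. Moreover $u_{i+1}\le1$ whenever $a_i=1$.
\item Let $\sigma$ be any weight. Suppose that $a\in\{0,1\}^{\Z/f\Z}$ satisfies $m_i+a_{i-1}-a_i\le e$ for all $i$, and that $u_{i+1}\le1$ whenever $a_i=1$. Then $\sigma$ is realizable.
\item Equivalent admissible non-Steinberg weights are equivalent through such weights.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), start from an admissible weight equivalent to $\sigma$. Since $\St_t\sim\BT_t$, we may take it non-Steinberg. Apply $\nu_j$ as long as some $j$ has $u_{j+1}=p$ and $m_j<e$. This stays among admissible non-Steinberg weights, and ends at some $\sigma^*$. Put $a_i=1$ if $u^*_{i+1}=p$, and $a_i=0$ otherwise. Then $m^*_i=m_i+a_{i-1}-a_i$, and $m^*_i=e$ whenever $a_i=1$. So $a$ has the stated properties.

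Let $b$ be a second solution. The recursion is monotone, so starting from an index where $a$ vanishes we get $a\le b$. By symmetry $a=b$. Thus $\sigma$ determines $\sigma^*$ up to invertible $\alpha_j$'s, which also proves (iii).

For (ii), take $a$ with $\sum a_i$ minimal. Then $m_i+a_{i-1}=e+1$ whenever $a_i=1$. Apply $\alpha_{i+1}$ whenever $a_i=1$ and $u_{i+1}=1$. Now every $i$ with $a_i=1$ has $u_{i+1}=0$ and $n_i\ge1$. Applying $\nu_i^{-1}$ at all these $i$ gives an admissible weight.
\end{proof}

\begin{defn}
Let $\sigma'$ be reduced. A weight $\tau$ is obtained from $\sigma'$ by a \emph{move at $i$} in either of the following cases.
\begin{itemize}
\item[(A)] We have $n'_i\ge1$, and $\sigma'$ is $\alpha_i\tau$ or $\beta_i\tau$.
\item[(B)] We have $m'_{i+1}>0$. Moreover, either $n'_i\ge1$ and $\sigma'=\nu_i\tau$, or else $f\ge2$, $(u'_i,n'_i)=(1,0)$ and $\alpha_i\sigma'=\nu_i\tau$.
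\end{itemize}
\end{defn}

In each case the operation applied to $\tau$ is not invertible, so $\dim\tau<\dim\sigma'$.

\begin{prop}\label{prop:descent}
Let $\sigma\ne\sigma'$ be reduced realizable weights with $\sigma\preceq\sigma'$, and let $a,a'$ be their sequences from Lemma~\ref{lem:realizable}(i). Suppose $(\sigma,\sigma')$ is not of the form $(\ur_t,\crit_t)$. Then some move takes $\sigma'$ to a realizable weight $\tau$ with $\sigma\preceq\tau$. If it is a move {\upshape(A)} at $i$ with $a'_{i-1}=1$, then we may require $u_i(\tau)=0$.
\end{prop}

\begin{proof}
Fix a witness as in Lemma~\ref{lem:minimal}. We describe two situations in which a suitable move exists, and then show that one of them occurs.

\medskip\noindent\textbf{Situation A.} \emph{We have $n'_i\ge1$, and some $\tilde y=y_i\pm1$ satisfies $\|F_i(\tilde y)\|\le n'_i-1+\|x_i\|$. If $a'_{i-1}=1$, we also require $\tilde y=px_{i-1}$.}

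Here $0<u'_i<p$, so there is a move (A) that replaces $(u'_i,n'_i)$ by $(|\tilde y-px_{i-1}|,\,n'_i-1)$. Replacing $y_i$ by $\tilde y$ gives a witness for $\tau$, by (O2). The weight $\tau$ is realizable by Lemma~\ref{lem:realizable}(ii), applied to $a'$.

\medskip\noindent\textbf{Situation B.} \emph{We have $x_i=-1$ and $m'_{i+1}>0$. Moreover, either $n'_i\ge1$ and $m_i>0$, or else $(u'_i,n'_i)=(1,0)$ and $m_i=x_{i-1}=0$.}

In the second case $f\ge2$, and we first apply $\alpha_i$, replacing $(u'_i,n'_i,y_i)$ by $(0,1,0)$. In both cases $0\le F_i(y_i)\le n'_i$, so $F_i(y_i)\le n'_i-1$ by (O1). Also $y_{i+1}=u'_{i+1}-p$. So replacing $x_i$ by $0$ gives a witness for the weight $\tau$ obtained by the move (B). It is realizable by Lemma~\ref{lem:realizable}(ii), applied to $a'$ with $a'_i$ replaced by $0$.

\medskip
Assume from now on that neither situation occurs at any index. Call $i$ \emph{tight} if
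\[ m_i>0,\qquad y_i=-u_i,\qquad m'_i=m_i-x_i .\]
We claim that for every $i$:
\begin{itemize}
\item[(a)] if $n'_i\ge1$, then $i$ is tight;
\item[(b)] if $a'_i=1$ and $m'_{i+1}>0$, then $x_i=0$ and $a_i=1$.
\end{itemize}
Statement (b) is vacuous at an index where $a'$ vanishes. So it suffices to deduce (a) and (b) at $i$ from (b) at $i-1$. The latter tells us that
\begin{equation}\label{eq:run}
a'_{i-1}=1,\ m'_i>0\quad\Longrightarrow\quad x_{i-1}=0,\ \ a_{i-1}=1,\ \ u'_i=1,\ \ y_i=-1,\ \ u_i\le1 .
\end{equation}

For (a), suppose $n'_i\ge1$. If $a'_{i-1}=0$, then (O4) and the absence of Situation A give $m_i>0$ and $y_i=-u_i$. If $a'_{i-1}=1$, the same follows from \eqref{eq:run}, since $m_i=0$ would give Situation A with $\tilde y=0$. In both cases $\tilde y=y_i+1$ must violate the inequality of Situation A. Together with (W2) this gives
\[ n_i\le n'_i+\|x_i\|\le n_i+1 .\]
Since $x_i\ge-1$, (O1) now forces $n'_i=n_i-x_i$. So $i$ is tight.

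For (b), suppose $a'_i=1$ and $m'_{i+1}>0$. Then $m'_i+a'_{i-1}=e+1$. In particular $m'_i>0$, and $a_{i-1}\ge a'_{i-1}$ by \eqref{eq:run}. We check that $i$ is tight and $x_i\ge0$.
\begin{itemize}
\item If $n'_i\ge1$, this follows from (a) and the absence of Situation B.
\item If $n'_i=0$, then $m'_i=a'_{i-1}=1$. So \eqref{eq:run} applies, and $x_i=F_i(-1)$. Now $m_i=0$ would give Situation B. Hence $u_i=1$ and $x_i=n_i$, as required.
\end{itemize}
It follows that $a_i\ge m_i+a_{i-1}-e\ge x_i+1$. So $x_i=0$ and $a_i=1$, proving the claim. There are now three cases.

\medskip\noindent\textbf{Some $\|x_{i-1}\|$ is positive.} The distance from $y_i$ to $[-p,0]$ is at least $p\|x_{i-1}\|-u'_i>0$. So $i$ is not tight, whence $n'_i=0$ and $x_i=F_i(y_i)$. The number $\|F_i(y_i)\|$ is at least that distance, with equality only if $m_i=0$ and $y_i>0$. Therefore
\[ \|x_i\|\ge p\|x_{i-1}\|-u'_i\ge\|x_{i-1}\| .\]
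Going around $\Z/f\Z$ forces equality throughout. So $m_i=n'_i=0$, $u'_i=p-1$ and $x_i=1$ for all $i$. Then (W3) gives $(\sigma,\sigma')=(\ur_t,\crit_t)$, which was excluded.

\medskip\noindent\textbf{All $x_j$ lie in $\{-1,0\}$, and some $x_i$ is $-1$.} We have $m'_{i+1}>0$, since otherwise $x_{i+1}=F_{i+1}(-p)\notin\{-1,0\}$. By (a) and the absence of Situation B, $n'_i=0$. So $F_i(y_i)=-1$, which means that $m_i=0$ and $y_i=-1$. If $x_{i-1}=0$ we would be in Situation B. So $x_{i-1}=-1$ and $u'_i=p-1$. Going around $\Z/f\Z$, we again find $(\ur_t,\crit_t)$.

\medskip\noindent\textbf{All $x_i$ are $0$.} Here $y_i=-u'_i$. If $n'_i\ge1$, tightness gives $(u'_i,n'_i)=(u_i,n_i)$. If $n'_i=0$, the equation $F_i(-u'_i)=0$ gives the same. Then (W3) gives $\sigma'=\sigma$, a contradiction.
\end{proof}

\section{The main theorems}

\subsection{Equalities and simple inclusions}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
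Lemma~\ref{lem:ops} gives (iv)$\Rightarrow$(i)$\Rightarrow$(ii), and Proposition~\ref{prop:witness} gives (ii)$\Rightarrow$(iii). The implication (iii)$\Rightarrow$(iv) follows from Lemma~\ref{lem:reduce} and Proposition~\ref{prop:descent}, by induction on $\dim\sigma'$.
\end{proof}

In particular, if $\sigma\preceq\sigma'$ are realizable and inequivalent, then $\dim\sigma<\dim\sigma'$. By Theorem~\ref{thm:criterion}, the non-Steinberg part of $Z$ is thus isomorphic to the set of reduced realizable weights, ordered by $\preceq$. The same theorem shows that the loci $\cZ(\St_t)$ are distinct maximal elements outside this part, and that the elements strictly below $\cZ(\St_t)$ are those contained in $\cZ(\BT_t)$. With Lemma~\ref{lem:realizable}(iii), this proves Theorem~\ref{thm:equal}. It also proves everything about Steinberg weights in Theorems~\ref{thm:simple} and~\ref{thm:which}.

\begin{proof}[Proof of Theorem~\ref{thm:which}]
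The inclusions hold by Theorem~\ref{thm:phi}, and the statements in codimension $0$ and $1$ are now clear.

Suppose a weight lies strictly between $\ur_t$ and $\crit_t$. Its dimension lies strictly between $0$ and $f$. So repeated use of Proposition~\ref{prop:descent} leads from $\crit_t$ to this weight, and on to $\ur_t$, by moves and passage to reduced forms. But a reduced weight with all $n_i=0$ admits only the second kind of move (B). Its result is again reduced with all $n_i=0$, and has positive dimension. So $\ur_t$ is never reached, and the inclusion (ii) is simple.

The operation $\nu_j^2$ adds $2$ to $n_j$ and $-p^{-j}$ to $t$. It respects $\sim$, and it equals $\alpha_j\beta_j$ and $\beta_j\alpha_j$ whenever these are defined. Codimension $2$ occurs only for $\beta_j$ or $\theta_j$ with $u_j=0$, and for $\nu_j$ with $u_{j+1}=0$. In these cases $f_j\tau\sim\nu_j^2\tau$. So let $\sigma$ be the reduced form of $\tau$, and let $\sigma'$ be that of $\nu_j^2\sigma$, with sequence $a'$. Then $\sigma'$ has $m'_j=m_j+2$ and $u'_j=\max(u_j,1)$, and it agrees with $\sigma$ at the other indices.

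In each of the following cases we exhibit an intermediate weight, of dimension $\dim\sigma+1$. In the first three it is realizable by Lemma~\ref{lem:realizable}(ii), using the indicated sequence.
\begin{itemize}
\item If $m_{j+1}>0$, take $\nu_j\sigma$. Use $a'$ with $a'_j$ replaced by $0$.
\item Suppose $f\ge2$, $u_j\le1$, and either $n_{j-1}\ge1$ or $u_{j-1}=1$. After invertible $\alpha_{j-1}$ and $\alpha_j$ as needed, apply $\nu_{j-1}^{-1}$ to $\sigma$, and then $\alpha_j$. Use $a'$ with $a'_{j-1}$ replaced by $0$.
\item If $m_j>0$ and $a'_{j-1}=0$, take $\beta_j\sigma$. Use $a'$.
\item If $f=1$ and $\sigma=\ur_t$, take $\crit_t$. Here $\nu_0(\crit_t)=\sigma'$.
\end{itemize}
If $a'_{j-1}=1$, then $f\ge2$, $u_j\le1$ and $m_{j-1}+a'_{j-2}=e+1$, so the second case applies. Hence these cases cover every failure of the condition in the theorem.

Now suppose that the condition holds, and that a reduced realizable weight $\sigma''$ lies strictly between $\sigma$ and $\sigma'$. Since $f\ge2$, neither step is of the form $(\ur_t,\crit_t)$. By Proposition~\ref{prop:descent}, each step is a move followed by passage to the reduced form, and lowers the dimension by one.

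Let $\mathbf 1_i$ denote the $i$-th unit vector. Such a step at $i$ changes the vector $(m_l)_l$ either by $-\mathbf 1_i$ or by $\mathbf 1_{i-1}-2\cdot\mathbf 1_i$. The latter happens only for a move (A) that changes $u_i$ from $p-1$ to $p$. The total change is $-2\cdot\mathbf 1_j$. So either both changes are $-\mathbf 1_j$, or they are $\mathbf 1_{j-1}-2\cdot\mathbf 1_j$ and $-\mathbf 1_{j-1}$ in some order.

In the first case $(m''_j,m''_{j+1})=(1,0)$, so $\sigma''$ admits no move at $j$. In the second case the move at $j$ comes first, because $\sigma'$ admits no move at $j-1$. Then $p-1=u'_j=1$, so $p=2$ and $m_{j-1}=0$. Thus $(m''_{j-1},m''_j)=(1,0)$, and $\sigma''$ admits no move at $j-1$. Both cases are impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simple}]
Take a simple inclusion between non-Steinberg loci that is not of the form (ii), with reduced weights $\sigma,\sigma'$. Proposition~\ref{prop:descent} gives a move, at $i$ say, from $\sigma'$ to some $\tau$. By simplicity $\tau\sim\sigma$. It remains to pass to admissible representatives.

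As in the proof of Lemma~\ref{lem:realizable}(ii), $\sigma'$ becomes admissible and non-Steinberg after the following steps, for each $l$ with $a'_l=1$: the invertible $\alpha_{l+1}$ if $u'_{l+1}=1$, and $\nu_l^{-1}$. If the move already involves an invertible $\alpha_i$, we omit that step from this list.
\begin{itemize}
\item For a move (A) we have $a'_{i-1}=0$. Otherwise $u_i(\tau)=0$ and $\sigma'\sim\nu_i^2\sigma$, and we have just seen that such an inclusion is not simple when $a'_{i-1}=1$. So the steps other than $\nu_i^{-1}$ do not involve $(u_i,n_i)$. We apply them to $\tau$, and what remains is one of $\alpha_i,\beta_i,\mu_i,\theta_i$.
\item For a move (B) with $a'_i=0$, no step involves $u_{i+1}$ or lowers $n_i$. We apply them all to $\tau$, and what remains is $\nu_i$.
\item For a move (B) with $a'_i=1$, we have $u_{i+1}(\tau)=p-1$ and $\nu_i^{-1}\alpha_{i+1}\nu_i\tau=\beta_{i+1}\tau$. We apply the other steps, except $\nu_{i+1}^{-1}$, to $\tau$. What remains is $\beta_{i+1}$ or $\theta_{i+1}$.
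\end{itemize}
In each case the remaining operation has admissible non-Steinberg image, lowers no $m_l$, and raises the dimension. So its source is also admissible and non-Steinberg.
\end{proof}

\subsection{Semisimple points}

\begin{lemma}\label{lem:ss}
A semisimple $\varphi$-module lies in $\cM(\sigma)$ if and only if it admits monomial matrices $A_i$ whose two entries have valuations $t_i+b_i$ and $t_i+h_i-b_i$, with $0\le b_i\le n_i$. If $f=1$ and the module is reducible, the matrix can be taken diagonal.
\end{lemma}

\begin{proof}
Such matrices have the form \eqref{eq:shape} after reordering the bases. Conversely, a semisimple module has monomial matrices $A_i$, which we take diagonal if it is reducible. The maps $A_i\varphi$ dilate the standard apartment, so it contains points $z_i$ with $A_i\varphi(z_{i-1})=z_i$. If one $z_i$ is a vertex then all are, and the module is a twist of an unramified one, hence reducible.

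Let $\xi_i$ be the retraction of $\cT$ onto the standard apartment centered at the edge containing $z_i$. If $z_i$ is a vertex, use the edge on its positive side. Then $\xi_i\circ A_i\varphi=A_i\varphi\circ\xi_{i-1}$.

Suppose that $G_i$ brings the $A_i$ to the form \eqref{eq:shape}. Choose a monomial $G_i^*$ that agrees with $\xi_i\circ G_i$ on $[o_{-1},o_0]$ and has $\val\det G_i^*=\val\det G_i$. The new matrices are $v^{t_i}B_i^*\diag(1,v^{u_i})$, with $B_i^*$ monomial and $\val\det B_i^*=n_i$. Since $\xi_i$ does not increase distances, $d(B_i^*o_0,o_0)\le n_i$. So $B_i^*$ is integral.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ss}]
By Proposition~\ref{prop:points} we may work with $\varphi$-modules. For $p>2$, $e=1$ and $f>1$, the statement is \cite[Prop.~1.15(i)]{KLS}.

Let $K=\Qp$. The reduced realizable weights are $(u,0;t)$ with $0\le u<p$. By Lemma~\ref{lem:ss}, the semisimple points of $\ur_t$ lie only on the loci of $\ur_t$ and $\crit_t$. Suppose that $u>0$, and that the semisimple points of $(u,0;t)$ lie on the locus of a different $(u',0;t')$. The irreducible points force $u+u'=p+1$, and the reducible ones then force $u+u'=p-1$. This is a contradiction.

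In each remaining case we give realizable weights $\sigma\not\preceq\sigma'$ such that every semisimple member of $\cM(\sigma)$ lies in $\cM(\sigma')$. The relation $\sigma\not\preceq\sigma'$ holds because $\sigma\not\sim\sigma'$ and $\dim\sigma\ge\dim\sigma'$.

If $e\ge2$ and $ef\ge3$, let $\sigma'$ have $(u_0,n_0)=(2,1)$ and $(0,0)$ elsewhere, and let $\sigma=\alpha_0\sigma'$. This is realizable by Lemma~\ref{lem:realizable}(ii). Both weights allow the same pairs of valuations in Lemma~\ref{lem:ss}.

If $(e,f)=(2,1)$ and $p>2$, take $\sigma=(1,1;0)$ and $\sigma'=(p-2,1;1)$. The pairs of valuations are $\{0,2\},\{1,1\}$ for $\sigma$, and $\{1,p\},\{2,p-1\}$ for $\sigma'$. For a diagonal matrix these matter only modulo $p-1$. For an antidiagonal one, rescaling a basis vector turns $\{0,2\}$ into $\{p,1\}$, while $\{1,1\}$ gives a reducible module.

Finally let $p=2$, and let $\sigma'=\crit_0$. Then $\cM(\sigma')$ contains every semisimple module with unramified determinant. Indeed, the choices in Lemma~\ref{lem:ss} give all the inertial exponents $0\le b<q$ in the reducible case, and all the exponents $qb+(q-1-b)=(q-1)(b+1)$ in the irreducible case. If $(e,f)=(2,1)$, take $\sigma=(1,1;0)$. If $e=1$ and $f\ge2$, take $(u_i)=(2,1,\dots,1)$ and all $n_i=0$. As $q-1$ is odd, we can choose $t$ to make the determinant unramified.
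\end{proof}

\subsection{Beyond the restricted range}

\begin{proof}[Proof of Theorem~\ref{thm:beyond}]
The weight $\sigma$ of $\ru$ has $t=0$, $(u_0,n_0)=(1,m)$, $(u_1,n_1)=(2,0)$, and $(0,0)$ elsewhere. We use the notation of Section~\ref{sec:straight} for $\ru'$. Then $P_i=1$ for $i\ne1$, and
\[ P:=P_1=(v-\pi_\kappa)(v-\pi_{\kappa'})^{p-1}=v^p-\lambda v^{p-1}+\cdots,\qquad\lambda=\pi_\kappa+(p-1)\pi_{\kappa'} .\]
Since $w(p\pi_{\kappa'})>e$, the inequality in the theorem is equivalent to $w(\lambda)<e-m$. Let $\res(X)$ be the coefficient of $v^{p-1}$ in the remainder of $X$ modulo $P$. We have
\[ w(\res X)\ge w(X)-(p-1)\delta,\qquad w(C_1(X))\ge w(X)+e-m+(p-1)\delta .\]

\medskip\noindent\textbf{The case $w(\lambda)<e-m$.} The polynomial $\rem(X)+\lambda^{-1}\res(X)P$ has degree at most $p$ and no term in $v^{p-1}$. So its primitive $J(X)$ vanishing at $0$ satisfies $w(JX)\ge w(X)+2\delta-w(\lambda)$.

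For $X\in\cB$ and $C=C_1(X)$, the equation $Y=1+J(YC)$ therefore has a unique solution, with $w(Y-1)>(p+1)\delta$. As $\deg Y\le p+1$, we have $Y\equiv1\pmod\varpi$. Moreover
\[ (YC-Y')/P=\quo(YC)-\lambda^{-1}\res(YC). \]
Define $\Theta_1(X)$ to be the right side of \eqref{eq:gauge}, for this $Y$, divided by $P$. For any straight tuple $A^\circ$, this map preserves $\cB$ and raises the valuation of differences by at least $e-m-w(\lambda)>0$. The other $\Theta_i$, defined as in Proposition~\ref{prop:straighten}, are also contractions. So every straight tuple of type $\ru'$ is congruent to a crystalline one.

Here $e\ge3$, because $w(\lambda)\ge1$. So $h_1=p+2\le e+p-1$, and Lemma~\ref{lem:stable} gives a good point of $\cZ(\ru')$. By Proposition~\ref{prop:points}, it remains to show that every member of $\cM(\sigma)$ is the reduction of a straight tuple of type $\ru'$.

Change the $0$-th basis by a suitable $\gamma\diag(1,v)$, with $\gamma\in\GL_2(\F)$. This makes $A_0$ integral with $\val\det A_0=m$, so it has a straight lift by Proposition~\ref{prop:model}. The row span of $A_1$ becomes that of $\diag(1,v^2)\gamma\diag(1,v^p)$. For $\gamma$ in a dense open set this is the row span of some $\mat1{\bar cv^p}0{v^{p+2}}$. That matrix has the straight lift
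\[ \begin{pmatrix}1&cg\\0&PQ_1\end{pmatrix},\qquad g=-\frac p\lambda\int_0^vP\equiv v^p\pmod\varpi .\]
Since $\cG$ is closed, there is a straight lift for every $\gamma$. Hence $\cZ(\ru)\subseteq\cZ(\ru')$.

\medskip\noindent\textbf{The case $w(\lambda)\ge e-m$.} Consider the point of $\cZ(\ru)$ whose $\varphi$-module has matrices $\mat1v0{v^{m+1}}$ at $0$, $\mat1{v^2}0{v^2}$ at $1$, and the identity elsewhere. Suppose it has a lift of type $\ru'$, with tuple $A$. Let $G_i$ be the change of bases from these matrices to $\bar A$, and put $x_i=\xi(G_io_0)$.

The formula of Lemma~\ref{lem:fold} holds at every $i\ne1$. At $i=1$ it holds whenever $\xi(z)>0$, even if $p=2$, since the geodesic in its proof then passes through $o_{-2}$ and $o_0$. Each $\bar A_i$ moves $o_0$ by at most $h_i$, so
\[ x_0\ge|px_{-1}+1|\ge1,\qquad x_1\ge p(x_0-1),\qquad x_{-1}=p^{f-2}x_1 .\]
These force $x_0=1$, and $x_i=0$ for $i\ne0$. Thus $G_io_0=o_0$ for $i\neq0$. The vertex $G_0o_0$ is adjacent to $o_0$ and within distance $m$ of $o_{m+1}$, so it is $o_1$. Comparing determinants fixes the lattices within their homothety classes. After a change of bases we may therefore assume that
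\[ \bar A_0=\mat1v0{v^m},\qquad\bar A_1=\mat1{v^{p+2}}0{v^{p+2}} .\]

By \eqref{eq:mono}, $H_i=\quo\bigl(A_iC_i(H_{i-1})\widetilde A_i\bigr)-\quo\bigl(A'_i\widetilde A_i\bigr)$. The second term is integral. The first has valuation greater than $w(H_{i-1})$, because $e-m>\delta$. So all $H_i$ lie in $\cB$, and $H_0(0)\equiv-A'_0(0)\widetilde A_0(0)\pmod\varpi$. In particular the upper right entry of $H_0(0)$ is congruent to $-1$.

Put $C=C_1(H_0)$. By \eqref{eq:mono}, $P$ divides $(A_1C-A'_1)\widetilde A_1$. This property is preserved if we multiply $A_1$ on the left by an element of $\GL_2(\cO[[v]])$. So we may take $A_1=\mat1g0{PQ_1}$, where $g=\sum_{n\le p+1}g_nv^n\equiv0\pmod\varpi$. Taking upper right entries gives
\[ \res\bigl((A_1C\widetilde A_1)_{12}\bigr)=\res(g')=pg_p+(p+1)\lambda g_{p+1} .\]
By \eqref{eq:C}, the left side has valuation exactly $e-m$. The right side has valuation greater than $e-m$. This contradiction shows that $\cZ(\ru)\not\subseteq\cZ(\ru')$.
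\end{proof}

\begin{thebibliography}{GLS15}

\bibitem[Bar20]{Bar20} R.~Bartlett, \emph{On the irreducible components of some crystalline deformation rings}, Forum Math. Sigma \textbf{8} (2020); arXiv:1904.12548.

\bibitem[Bar21]{Bar24} R.~Bartlett, \emph{Degenerating products of flag varieties and applications to the Breuil--M\'ezard conjecture}, arXiv:2108.04094.

\bibitem[BBH+]{BBH} R.~Bellovin, N.~Borade, A.~Hilado, K.~Kansal, H.~Lee, B.~Levin, D.~Savitt and H.~Wiersema, \emph{Irregular loci in the Emerton--Gee stack for $\mathrm{GL}_2$}, arXiv:2309.13665.

\bibitem[EG]{EG} M.~Emerton and T.~Gee, \emph{Moduli stacks of \'etale $(\varphi,\Gamma)$-modules and the existence of crystalline lifts}, Ann. of Math. Stud. \textbf{215}, Princeton Univ. Press, 2023.

\bibitem[GLS14]{GLS14} T.~Gee, T.~Liu and D.~Savitt, \emph{The Buzzard--Diamond--Jarvis conjecture for unitary groups}, J. Amer. Math. Soc. \textbf{27} (2014), 389--435.

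\bibitem[GLS15]{GLS15} T.~Gee, T.~Liu and D.~Savitt, \emph{The weight part of Serre's conjecture for $\mathrm{GL}(2)$}, Forum Math. Pi \textbf{3} (2015), e2.

\bibitem[Hel]{Hel} E.~Hellmann, \emph{Connectedness of Kisin varieties for $\mathrm{GL}_2$}, arXiv:1008.3071.

\bibitem[KLS1]{KLS} K.~Kansal, B.~Levin and D.~Savitt, \emph{Inclusions between $p$-bounded crystalline loci in dimension two}, arXiv:2607.26305.

\bibitem[KLS2]{KLS2} K.~Kansal, B.~Levin and D.~Savitt, \emph{Towards mod $p$ local-global compatibility for partial weight one Hilbert modular forms}, arXiv:2612.24728.

\bibitem[Kis]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[PR]{PR} G.~Pappas and M.~Rapoport, \emph{$\Phi$-modules and coefficient spaces}, arXiv:0811.1170.

\bibitem[PY]{PY} D.~Pham and S.~Yin, \emph{On some new cases of the Breuil--M\'ezard conjecture for $\check G$-crystalline representations}, arXiv:2612.15926.

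\bibitem[Wan]{Wang} X.~Wang, \emph{Weight elimination in two dimensions when $p=2$}, arXiv:1711.09035.

\end{thebibliography}
\end{document}
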